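\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\aff{\mathfrak{aff}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gt{\mathfrak{t}}
\newcommand\gz{\mathfrak{z}}

\begin{document}

\title[The affine group of a normal homogeneous space]{A short computation
of the affine group of a normal homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification}. Primary 53C30;
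Secondary 53B05}

\thanks{{\it Key words and phrases}. Normal homogeneous, canonical connection,
affine group, invariant field}

\begin{abstract}
Reggiani proved that the connected affine group of the canonical connection of
a compact normal homogeneous space $G/H$ is the almost direct product of the
semisimple part of $G$ and the group generated by the $G$-invariant fields. We
derive this theorem from one identity for the connection and one orthogonal
projection. The proof uses neither the transvection group nor the compactness
of the connected affine group, which comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

A normal homogeneous space $M = G/H$ inherits from a bi-invariant metric on $G$
both a Riemannian metric and a canonical connection $\nabla^c$. The connection
is preserved by $G$, and one would like to know its other symmetries. For
compact $M$, the identity component $\Aff_0(\nabla^c)$ of the affine group was
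determined by Reggiani. The purpose of this note is to give a simpler proof of
his theorem.

\begin{teo}[{\cite[Theorem 1.1]{R}}]\label{main}
Let $M = G/H$ be a compact normal homogeneous space, and let $\nabla^c$ be the
canonical connection of the decomposition $\gg = \gh \oplus \gh^\bot$. Then the
$G$-invariant fields on $M$ form the Lie algebra of a connected group $K$ of
$\nabla^c$-affine transformations, and
$$\Aff_0(\nabla^c) = G_1 \times K \quad \text{(almost direct product),}$$
where $G_1$ is the semisimple part of $G$.
\end{teo}

Olmos and Reggiani \cite{OR1} showed that $\Aff_0(\nabla^c) = \Iso_0(M)$ if $M$
is locally irreducible and is not a sphere or a real projective space. So for
these spaces Theorem \ref{main} also gives the connected isometry group; see
\cite{YZ} for a recent application.

The proof in \cite{R} has three ingredients. First, invariant fields are shown
to be affine, by means of the fixed points and the normalizer of $H$. Second,
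$G$ is shown to be normal in $\Aff_0(\nabla^c)$. This relies on the theory of
the transvection group (see \cite{Kw}), which is defined through holonomy
bundles, is normal, and has Lie algebra $\gh^\bot + [\gh^\bot, \gh^\bot]$.
Third, $\Aff_0(\nabla^c)$ is shown to be compact, so that $\gg$ has a
complementary ideal. This requires passing to the Levi-Civita connection and
proving Yano's theorem \cite{Y} that its affine fields are Killing. The
shortest version we know of is \cite[Section 3]{OR2}, which treats the isometry
group. It still uses the transvection group, and it takes the complementary
ideal in a compact group by appealing to the theorem of \cite{OR1} just quoted.

We keep Reggiani's plan of splitting off a complement to $\gg$, but we need
none of this theory. Regard $\gg$ as a space of vector fields, and let
$\gm_x \subset \gg$ be the reductive complement at $x \in M$. A diffeomorphism
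is affine exactly when it permutes the spaces $\gm_x$ (Lemma \ref{criterion}).
This replaces the first two ingredients at once. The third is unnecessary,
because the complement only has to be invariant under $G$, and the
$L^2$-orthogonal complement is. What used to be an input to the proof thus
becomes a consequence.

\begin{cor}[\cite{R}]\label{compact}
Under the hypotheses of Theorem \ref{main}, $\Aff_0(\nabla^c)$ is a compact
subgroup of $\Iso(M)$.
\end{cor}

The tools are classical. The comparison of covariant and Lie derivatives at a
point is the idea behind Kostant's operator $L_X - \nabla_X$ \cite{Ko}. Lemma
\ref{criterion} is an infinitesimal form of the familiar fact that affine maps
conjugate transvections to transvections, and the $L^2$ product is the usual
averaging device.

\section{Preliminaries}

As in \cite{R}, $G$ is a connected Lie subgroup of $\Iso(M)$ acting
transitively on the compact manifold $M$, and $H$ is the isotropy group at a
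point $p$. We do not assume that $G$ is closed in $\Iso(M)$. We identify
$\gg = \Lie(G)$ with the space of fields that it induces on $M$. This changes
the sign of the bracket, which is harmless, and turns $\Ad(g)$ into the
push-forward $g_*$. Since $G$ is connected, the space $\gk$ of $G$-invariant
fields consists of the fields that commute with $\gg$.

Let $Q$ be the $\Ad(G)$-invariant inner product on $\gg$ that defines the
normal metric. For $x \in M$ put
$$\gg_x = \{Y \in \gg : Y_x = 0\}, \qquad \gm_x = \gg_x^\bot
\quad \text{(with respect to $Q$).}$$
Then $\gm_p = \gh^\bot$ and $g_*\gm_x = \gm_{g \cdot x}$ for $g \in G$.
Evaluation at $x$ is a linear isometry from $(\gm_x, Q)$ onto $T_xM$.

The canonical connection is the $G$-invariant connection for which, given
$Y \in \gm_x$, parallel transport along the integral curve of $Y$ through $x$
is the differential of the flow of $Y$ \cite[Chapter X, \S 2]{KN}. In other
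words, covariant and Lie derivatives along $Y$ agree at $x$:
\begin{equation}\label{lie}
(\nabla^c_Y Z)_x = [Y, Z]_x \qquad
\text{for all $Y \in \gm_x$ and all fields $Z$.}
\end{equation}
The $G$-invariance of $\nabla^c$ and this identity are all that we use about
the canonical connection.

We also need three textbook facts.

\smallbreak

(a) The affine transformations of a linear connection on a compact connected
manifold form a Lie group. Its Lie algebra consists of the \emph{affine
fields}, that is, the fields whose flows are affine \cite[Chapter VI, \S\S
1--2]{KN}. For $\nabla^c$ we denote this algebra by $\aff$. Note that
$\gg \subset \aff$.

(b) If $W \in \aff$ satisfies $W_y = 0$ and $[W, Z]_y = 0$ for all fields $Z$,
then $W = 0$. Indeed, $W$ and its first derivatives vanish at $y$, so each map
$\psi_t$ of its flow fixes $y$ with differential the identity. The set of
points with this property is closed. It is also open, since $\psi_t$ commutes
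with the exponential map of $\nabla^c$. Hence it is all of $M$.

(c) Since $\gg$ has an invariant inner product, $\gg = \gz \oplus \gg_1$, where
$\gz$ is the center and $\gg_1 = [\gg, \gg]$ is semisimple. By Weyl's theorem,
the connected subgroup $G_1$ with Lie algebra $\gg_1$ is compact and has finite
center \cite[Chapter II, \S 6]{He}.

\section{Reductive complements and the canonical connection}

\begin{lema}\label{criterion}
A diffeomorphism $\varphi$ of $M$ is $\nabla^c$-affine if and only if
$\varphi_*\gm_x = \gm_{\varphi(x)}$ for all $x \in M$.
\end{lema}

\begin{proof}
Let $x \in M$, $y = \varphi(x)$ and $Y \in \gm_x$. Let $Y' \in \gm_y$ be the
element with the same value at $y$ as $\varphi_*Y$, and put
$W = \varphi_*Y - Y'$. Applying \eqref{lie} at $x$ and at $y$ we get, for every
field $Z$,
\begin{equation}\label{defect}
\big(\varphi_*(\nabla^c_Y Z) - \nabla^c_{\varphi_*Y}\, \varphi_*Z\big)_y
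= [\varphi_*Y, \varphi_*Z]_y - [Y', \varphi_*Z]_y = [W, \varphi_*Z]_y.
\end{equation}
If $\varphi_*\gm_x = \gm_{\varphi(x)}$ for all $x$, then $W = 0$, so the left
side vanishes. Since $Y_x$ is an arbitrary tangent vector, $\varphi$ is affine.

Conversely, if $\varphi$ is affine, then $W \in \aff$, $W_y = 0$, and
\eqref{defect} vanishes for all $Z$. By (b), $W = 0$. So
$\varphi_*\gm_x \subset \gm_y$, and both spaces have the dimension of $M$.
\end{proof}

Each implication of the lemma gives one of the two facts that we need.

\begin{cor}\label{two}
We have $\gk \subset \aff$ and $[\aff, \gg] \subset \gg$.
\end{cor}

\begin{proof}
Let $\varphi$ belong to the flow of a $G$-invariant field. Then
$\varphi_*Y = Y$ for all $Y \in \gg$. Hence $\gg_{\varphi(x)} = \gg_x$, and so
$\gm_{\varphi(x)} = \gm_x = \varphi_*\gm_x$. By the lemma, $\varphi$ is affine.

Next, the spaces $\gm_x$ span $\gg$, because an element orthogonal to all of
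them vanishes at every point (compare \cite[Section 4]{R}). By the lemma, the
flow $\varphi_t$ of any $X \in \aff$ therefore preserves $\gg$. As $\gg$ is
finite-dimensional,
$[X, Y] = -\frac{d}{dt}\big|_0 (\varphi_t)_*Y \in \gg$ for all $Y \in \gg$.
\end{proof}

\section{The orthogonal projection and the affine group}

For fields $U, V$ on $M$ put $(U, V) = \int_M \langle U, V \rangle$, using the
Riemannian measure. This inner product is $G$-invariant. Differentiating,
\begin{equation}\label{skew}
([Y, U], V) = -(U, [Y, V]) \qquad \text{for all $Y \in \gg$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{two}, $\gk$ is a subalgebra of $\aff$, so it determines a
connected subgroup $K \subset \Aff_0(\nabla^c)$.

Let $X \in \aff$ be orthogonal to $\gg$ with respect to $(\cdot, \cdot)$, and
let $Y \in \gg$. By Corollary \ref{two}, $U = [Y, X]$ lies in $\gg$, and then
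so does $[Y, U]$. By \eqref{skew},
$$(U, U) = ([Y, X], U) = -(X, [Y, U]) = 0.$$
Thus $X$ commutes with $\gg$, that is, $X \in \gk$. Every affine field is the
sum of its orthogonal projection to $\gg$ and such a field $X$. Hence
$\aff = \gg + \gk$.

Now $\gg \cap \gk = \gz$, so (c) gives $\aff = \gg_1 \oplus \gk$, with
commuting summands. Multiplication $G_1 \times K \to \Aff_0(\nabla^c)$ is then
a homomorphism of connected Lie groups with bijective differential, so it is
onto. Its kernel is isomorphic to $G_1 \cap K$, which is central in $G_1$ and
therefore finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Let $\varphi \in K$ and $Y \in \gm_x$. As in the proof of Corollary \ref{two},
$d\varphi(Y_x) = Y_{\varphi(x)}$ and $Y \in \gm_{\varphi(x)}$. So $Y_x$ and
$d\varphi(Y_x)$ both have squared length $Q(Y, Y)$, and $\varphi$ is an
isometry. It follows that $K$ is the identity component of the centralizer of
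$G$ in the compact group $\Iso(M)$. Hence $K$ is compact, and so is
$\Aff_0(\nabla^c) = G_1 \cdot K$.
\end{proof}

\begin{nota}{\it Other reductive decompositions.}
Let $M = G/H$ be any compact Riemannian homogeneous space, with $G$ connected,
and let $\nabla^c$ be the canonical connection of any reductive decomposition
$\gg = \gh \oplus \gm$. Put $\gm_{g \cdot p} = g_*\gm$. Then \eqref{lie} and
Lemma \ref{criterion} hold unchanged. So the span $\gt \subset \gg$ of the
spaces $\gm_x$ is an ideal of $\aff$, and the projection argument, applied to
$\gt$ in place of $\gg$, gives
$$\aff = \gt + \gc, \qquad \gc = \{X \in \aff : [X, \gt] = 0\}.$$
Here $\gt$ is the smallest ideal of $\gg$ containing $\gm$, that is,
$\gt = \gm + [\gm, \gm]$. For naturally reductive spaces this decomposition is
in \cite[Section 4]{R}. The present argument does not need natural reductivity,
since it never compares $\nabla^c$ with the Levi-Civita connection.
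\end{nota}

\end{document}
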